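\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Var}{\operatorname{Var}}

\title[Fluctuations of the front without regeneration times]{Fluctuations of
the front in a one dimensional model of $X+Y\to 2X$, without regeneration times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\it Mathematics Subject Classification}. Primary 60K35, 60F17;
secondary 82C22.}

\begin{document}

\begin{abstract}
In the one dimensional lattice model of the reaction $X+Y\to 2X$, the $X$
particles perform independent random walks and convert the motionless $Y$
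particles that they meet. Comets, Quastel and Ram\'\i rez used regeneration
times to show that the rightmost visited site satisfies a functional central
limit theorem with positive variance. We give a short, self-contained proof
which needs no renewal structure. It rests on the observation that suitable
hitting times are additive up to an error whose fourth moment is controlled by
a union bound. The initial configuration may grow exponentially, at any rate
below the threshold beyond which it can change the speed of the front.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $a\ge 1$, and place $a$ motionless particles of type $Y$ at
each of the sites $1,2,\ldots$ of $\Z$. At each site $x\le 0$ place $\eta(x)$
particles of type $X$. The $X$ particles perform independent continuous time
simple symmetric random walks with total jump rate $2$. At the first visit of
an $X$ particle to a positive site, the $a$ particles waiting there turn into
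$X$ particles and begin their own walks. The {\it front} $r_t$ is the largest
positive site visited by time $t$, with $r_t=0$ if there is none. For
$\theta>0$ write
\[
\|\eta\|_\theta:=\sum_{x\le 0}\eta(x)e^{\theta x},\qquad
\lambda(\theta):=2(\cosh\theta-1).
\]
We will prove the following result.

\begin{theorem}[Central limit theorem]\label{main}
There are constants $v,\sigma^2\in(0,\infty)$, depending only on $a$, with the
following property. Suppose that, for some $\theta>0$,
\begin{equation}\label{hyp}
0<\|\eta\|_\theta<\infty\qquad\text{and}\qquad \lambda(\theta)<v\theta .
\end{equation}
Then $r_t/t\to v$ a.s., and as $\epsilon\to0$ the process
\[
B^\epsilon_t:=\epsilon^{1/2}\left(r_{t/\epsilon}-vt/\epsilon\right),
\qquad t\ge0,
\]
converges in law in the Skorohod space to Brownian motion with variance
$\sigma^2$.
\end{theorem}

Since $\lambda(\theta)\sim\theta^2$ as $\theta\to0$, the second condition in
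(\ref{hyp}) holds for all small $\theta$. Thus Theorem \ref{main} contains the
main theorem of Comets, Quastel and Ram\'\i rez \cite[Theorem 1]{cqr}. The range
of $\theta$ is optimal, except possibly for its endpoint (see the remark in
Section \ref{lln}). The paper \cite{cqr} also contains an ergodic theorem for
the configuration seen from the front. That is a separate result, which we
neither use nor reprove.

The model is also known as the stochastic combustion process, or the frog
model. Shape theorems were obtained in \cite{amp,rs} by writing hitting times
as subadditive passage times. Gaussian fluctuations were established first for
a variant with a bounded number of particles per site \cite{cqr0}, and then for
the present model in \cite{cqr}. Both proofs construct regeneration times,
after which the particles left behind never again affect the front. B\'erard
and Ram\'\i rez used the same structure to study large deviations \cite{br},
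and built another one for a model in which the $Y$ particles move \cite{br2}.
Sharp slowdown estimates in discrete time were found by a different method in
\cite{ckn}. To our knowledge, regeneration has remained the only route to the
central limit theorem.

The difficulty on that route is to show that the regeneration times have two
moments. In \cite{cqr} this requires several interlaced families of stopping
times, and uniform control of an exponential norm of the cloud of particles
behind the front after each failed attempt to regenerate.

Here we allow the old particles to affect the front, and only bound the time
which they can save. Let $A(m,n)$ be the time needed to reach $n$ when all
particles at sites $x\le m$ are deleted and those at the next $M$ sites are
converted at time $0$, where $M$ is a fixed number. For $l\le m\le n$, the
variables $A(l,m)$ and $A(m,n)$ are independent, and we show that
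\[
A(l,n)-A(l,m)-A(m,n)\quad\text{is bounded in }L^4 .
\]
The reason is that a particle born at $z\le m$ matters to the right of $m$ only
if it is the first to reach some site $y>m$. A random walk needs a time of
order $(y-z)^2$ to get there, while the front needs a time of order at most
$y-z$. One can therefore sum over all pairs $(z,y)$. The Brownian limit and the
positivity of its variance follow quickly. The initial configuration enters
only once, and changes the hitting times by an a.s.\ bounded amount.

Several ingredients have been used before. The passage time representation
comes from \cite{amp,rs} (see also \cite{br}), and the variables $\nu_k$ of
Lemma \ref{steps} come from \cite{cqr0,cqr}. Long edges are compared with chains
of short ones by Foss, Martin and Schmidt \cite{fms}, who do so to construct
renewal points in last passage percolation. The principle that an additivity
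defect bounded in $L^2$ yields a central limit theorem is a theorem of Mathieu
and Sisto \cite[Theorems 4.1 and 4.2]{ms}; a related block method appears in
\cite{cd}. Our treatment of the mean and of the limiting variance is close to
\cite{ms}, but the fourth moment lets us reach the functional statement
directly. Bounding fluctuations above and below by the contributions of single
coordinates is classical in first passage percolation \cite{k,np}. What we add
is the comparison in Section \ref{structure} and the bound in
Section \ref{moments}, which together replace the renewal structure. No result
from the papers just mentioned is assumed.

Section \ref{setup} introduces the hitting times and the auxiliary process $A$.
Section \ref{structure} describes the almost additive structure, and
Section \ref{limits} deduces Theorem \ref{main} from it. The moment estimate
behind this structure is proved in Section \ref{moments}. We write
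$\|\cdot\|_p$ for the $L^p$ norm of a random variable, and $C$ for a finite
constant which depends only on $a$ and may change from line to line.

\section{Setup and preliminary definitions}\label{setup}

Let $Z$ be a simple symmetric random walk of total rate $2$ starting from $0$,
and let $h_d$ be its hitting time of $d\ge1$. Optional stopping of the
martingale $e^{\beta Z(t)-\lambda(\beta)t}$ gives
\begin{equation}\label{laplace}
\E\big[e^{-\lambda(\beta)h_d}\big]=e^{-\beta d},\qquad\beta>0 .
\end{equation}
Consequently, for all $\beta,t>0$,
\begin{equation}\label{rw}
\P[h_d\le t]\le e^{\lambda(\beta)t-\beta d},\qquad
\P[h_d>t]\le 2d\,t^{-1/2}.
\end{equation}
The first bound is Markov's inequality. For the second, take $\beta=t^{-1/2}$.
Then $\lambda(\beta)\ge\beta^2=1/t$, so that
$(1-e^{-1})\P[h_d>t]\le\E[1-e^{-\lambda(\beta)h_d}]\le\beta d$.

\subsection{Hitting times}
Let $Z_{x,i}$, for $x\in\Z$ and $1\le i\le a$, be independent copies of $Z$, and
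put $\omega_x:=(Z_{x,1},\ldots,Z_{x,a})$. For $x\ge1$, the $i$-th particle of
site $x$ is at $x+Z_{x,i}(s)$ when a time $s$ has elapsed since its conversion.
The $\omega_x$ with $x\le0$ serve only to make our definitions translation
invariant; the initial $X$ particles follow further independent walks. For
$x<y$ define
\[
\tau(x,y):=\inf\{s\ge0:\ x+Z_{x,i}(s)=y\text{ for some }1\le i\le a\}.
\]
This is a function of $\omega_x$. It is nondecreasing in $y$, and is the
minimum of $a$ independent copies of $h_{y-x}$.

Assume that $0<\|\eta\|_\theta<\infty$. For $y\ge1$, let $H_y$ be the first
time at which one of the initial $X$ particles visits $y$. It is a.s.\ finite by
recurrence. By (\ref{rw}),
\begin{equation}\label{H}
\begin{split}
\P[H_y\le t]
&\le\E\big[\#\{\text{initial $X$ particles visiting $y$ by time }t\}\big]\\
&\le\|\eta\|_\theta\, e^{\lambda(\theta)t-\theta y}.
\end{split}
\end{equation}
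Let $T_0:=0$, and let $T_n$ be the time of the first visit to $n\ge1$. The first
visitor is either an initial $X$ particle or was converted at a site $0<x<n$.
Hence
\begin{equation}\label{T}
T_n=\min\Big\{H_n,\ \min_{0<x<n}\big(T_x+\tau(x,n)\big)\Big\},\qquad
r_t=\sup\{n\ge0:T_n\le t\}.
\end{equation}
The sequence $T_n$ is nondecreasing, since all jumps have length one.

When $\eta$ has infinitely many particles, the process is defined in \cite{cqr}
by deleting those at sites $x\le-\ell$ and letting $\ell\to\infty$. This also
leads to (\ref{T}). Indeed, the expectation in (\ref{H}) is finite, so each
$H_y$ is attained by some particle. Therefore $H_1,\ldots,H_n$, and with them
$T_n$, are unaffected by the deletion once $\ell$ is large.

\subsection{Auxiliary process}
A single walk has hitting times of infinite mean, so we start the auxiliary
process from several sites at once. Let $M:=40$. For integers $m\le n$ define
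\begin{equation}\label{A}
A(m,n):=
\begin{cases}
0,& n\le m+M,\\
\displaystyle\min_{m<x<n}\big(A(m,x)+\tau(x,n)\big),& n>m+M.
\end{cases}
\end{equation}
These are the hitting times described in the introduction. In both cases,
\begin{equation}\label{tri}
A(m,n)\le A(m,x)+\tau(x,n),\qquad m<x<n.
\end{equation}
By induction, $A(m,n)$ is a function of $\omega_{m+1},\ldots,\omega_{n-1}$, and
this function depends only on $n-m$. In particular $A(m,n)$ has the law of
$A(0,n-m)$, and the variables attached to disjoint open intervals $(m,n)$ are
independent.

To bound the increments of $A$, set
\[
\nu_k:=\min_{k-M\le z<k}\tau(z,k),\qquad S(x,y):=\sum_{x<k\le y}\nu_k .
\]
The sequence $(\nu_k)_{k\in\Z}$ is stationary.

\begin{lemma}\label{steps}
We have $\E[\nu_1^{18}]<\infty$, and for $m\le x\le y$,
\[
0\le A(m,y)-A(m,x)\le S(x,y).
\]
\end{lemma}

\begin{proof}
By independence and (\ref{rw}),
$\P[\nu_1>t]\le\prod_{d=1}^M\P[h_d>t]\le Ct^{-20}$, which gives the moment
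bound.

It remains to show that $0\le A(m,k)-A(m,k-1)\le\nu_k$ for $k>m$. This is
trivial for $k\le m+M$, so let $k>m+M$. Each term $A(m,z)+\tau(z,k)$ of the
minimum defining $A(m,k)$ is at least $A(m,k-1)$. This is clear for $z=k-1$, and
for smaller $z$ it follows from $\tau(z,k)\ge\tau(z,k-1)$ and (\ref{tri}). Thus
$A(m,\cdot)$ is nondecreasing. Now (\ref{tri}) gives
$A(m,k)\le A(m,k-1)+\tau(z,k)$ for $k-M\le z<k$, and we minimize over $z$.
\end{proof}

\section{The almost additive structure}\label{structure}

We compare $A(m,\cdot)$ with a front which also receives help from particles
coming from the left of $m+1$. The following lemma is deterministic. Its entry
points are the sites at which such help is used.

\begin{lemma}\label{comparison}
Fix $m$, and let $(u_n)_{n>m}$ be a nondecreasing real sequence such that
$u_n\le u_x+\tau(x,n)$ whenever $m<x<n$. Call $y>m$ an {\em entry point} if
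$u_y<u_x+\tau(x,y)$ for all $x$ with $m<x<y$. Then for every $n>m$ there is an
entry point $y$ such that
\[
u_y-A(m,y)\le u_n-A(m,n)\le u_{m+M}.
\]
\end{lemma}

\begin{proof}
Put $f_n:=u_n-A(m,n)$. We prove both bounds by induction on $n$.

If $n\le m+M$, then $f_n=u_n\le u_{m+M}$. Otherwise $A(m,n)=A(m,x)+\tau(x,n)$
for some $m<x<n$, and the hypothesis on $u$ gives $f_n\le f_x$. This proves the
upper bound.

If $n$ is an entry point, as $m+1$ always is, take $y=n$. Otherwise
$u_n=u_x+\tau(x,n)$ for some $m<x<n$, and (\ref{tri}) gives $f_n\ge f_x$. This
proves the lower bound.
\end{proof}

Define, with the convention $\sup\emptyset=0$,
\[
D_m:=\sup\big\{S(z,y):\ z\le m<y,\ \tau(z,y)\le S(z,y)\big\}.
\]
The law of $D_m$ does not depend on $m$.

\begin{proposition}\label{sandwich}
For $l\le m\le n$,
\begin{equation}\label{AA}
A(l,m)-D_m\le A(l,n)-A(m,n)\le A(l,m+M).
\end{equation}
Furthermore, for $n\ge1$,
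\begin{equation}\label{TA}
\inf_{y\ge1}\big(H_y-A(0,y)\big)\le T_n-A(0,n)\le T_M .
\end{equation}
\end{proposition}

\begin{proof}
The case $n=m$ of (\ref{AA}) follows from monotonicity. For $n>m$, apply Lemma
\ref{comparison} to $u_n=A(l,n)$. Since $u_y\ge A(l,m)$, it suffices to check
that $A(m,y)\le D_m$ at every entry point $y$. If $y\le m+M$, then $A(m,y)=0$.
Otherwise $y>l+M$, so $A(l,y)=A(l,z)+\tau(z,y)$ for some $l<z<y$. Here $z\le m$,
because $y$ is an entry point. Lemma \ref{steps} gives
$\tau(z,y)=A(l,y)-A(l,z)\le S(z,y)$, and then
\[
A(m,y)\le S(m,y)\le S(z,y)\le D_m .
\]

For (\ref{TA}), apply Lemma \ref{comparison} with $m=0$ and $u_n=T_n$. By
(\ref{T}), $T_y=H_y$ at every entry point $y$.
\end{proof}

\begin{proposition}\label{defect}
$\E[D_0^4]<\infty$.
\end{proposition}

The proof, which uses only (\ref{rw}) and Lemma \ref{steps}, is given in
Section \ref{moments}. Now consider the {\it defect}
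\[
R(l,m,n):=A(l,n)-A(l,m)-A(m,n).
\]
By (\ref{AA}) and Lemma \ref{steps}, it lies between $-D_m$ and $S(m,m+M)$. With
$K:=\|D_0\|_4+M\|\nu_1\|_4<\infty$, we obtain the following.

\begin{corollary}\label{additive}
For all $l\le m\le n$, we have $\|R(l,m,n)\|_4\le K$.
\end{corollary}

\section{Limit theorems}\label{limits}

In this section we prove Theorem \ref{main}. The constants $v$ and $\sigma^2$
will be defined in terms of $A$ alone, so they do not depend on $\eta$ or
$\theta$. Note that $A(m,n)\le S(m,n)$ belongs to $L^4$. We write
\[
\mu_n:=\E[A(0,n)],\qquad \bar A(m,n):=A(m,n)-\mu_{n-m}.
\]

\subsection{Law of large numbers}\label{lln}
By Corollary \ref{additive}, $|\mu_{m+n}-\mu_m-\mu_n|\le K$. So $\mu_n+K$ is
subadditive and $\mu_n-K$ is superadditive. By Fekete's lemma, $\mu_n/n$
converges to $\mu:=\inf_n(\mu_n+K)/n=\sup_n(\mu_n-K)/n$. Hence $\mu<\infty$ and
\begin{equation}\label{mean}
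|\mu_n-\mu n|\le K,\qquad n\ge0 .
\end{equation}

To see that $\mu>0$, choose $\beta$ so large that
$a\sum_{d\ge1}e^{(1-\beta)d}\le1$, and let
$g_n:=\E[e^{-\lambda(\beta)A(0,n)}]$. Since $A(0,x)$ is independent of
$\tau(x,n)$, (\ref{A}) and (\ref{laplace}) give
\[
g_n\le\sum_{0<x<n}g_x\,a\,e^{-\beta(n-x)},\qquad n>M .
\]
As $g_n=1$ for $n\le M$, induction yields $g_n\le e^{M-n}$ for all $n\ge1$. By
Jensen's inequality $\lambda(\beta)\mu_n\ge n-M$. Thus $\mu>0$, and we define
$v:=1/\mu$.

Next we show that
\begin{equation}\label{four}
\|\bar A(0,n)\|_4\le C\sqrt n .
\end{equation}
Let $\mathcal F_m$ be the $\sigma$-algebra generated by
$\omega_1,\ldots,\omega_m$, with $\mathcal F_0$ trivial. Then $\bar A(0,n)$ is
the sum of the martingale differences
\[
\Delta_m:=\E[A(0,n)\,|\,\mathcal F_m]-\E[A(0,n)\,|\,\mathcal F_{m-1}],
\qquad 1\le m\le n.
\]
In the decomposition $A(0,n)=A(0,m)+A(m,n)+R(0,m,n)$, the first term is
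$\mathcal F_{m-1}$-measurable and the second is independent of $\mathcal F_m$.
Only the third contributes to $\Delta_m$, so $\|\Delta_m\|_4\le2K$. Burkholder's
inequality \cite[Theorem 2.10]{hh} states that
$\|\sum_m\Delta_m\|_4^2\le C\|\sum_m\Delta_m^2\|_2$. The right hand side is at
most $C\sum_m\|\Delta_m\|_4^2$, which proves (\ref{four}).

By (\ref{four}), $\P[|\bar A(0,n)|>\delta n]\le C\delta^{-4}n^{-2}$ for every
$\delta>0$. The Borel--Cantelli lemma then gives $A(0,n)/n\to\mu$ a.s.

From now on assume (\ref{hyp}). We can then choose $c>\mu$ with
$\lambda(\theta)c<\theta$. By (\ref{H}), $\sum_y\P[H_y\le cy]<\infty$. So a.s.\
$H_y>cy>A(0,y)$ for all large $y$, and the infimum in (\ref{TA}) is finite.
Since also $T_M\le H_M<\infty$, we conclude that
\begin{equation}\label{G}
G:=\sup_{n\ge0}|T_n-A(0,n)|<\infty\qquad\text{a.s.}
\end{equation}
In particular $T_n/n\to\mu$ a.s. Hence a.s.\ $r_t$ is finite for all $t$, and
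$T_{r_t}\le t<T_{r_t+1}$ implies that $r_t/t\to v$.

\begin{remark}
It was observed in \cite[Theorem 3]{br} that fast enough exponential growth of
$\eta$ changes the speed. This can happen as soon as $\lambda(\theta)>v\theta$.
Indeed, pick $0<\beta<\theta$ and $w>v$ with $\lambda(\beta)>w\beta$, and let
$\eta(x)=\lceil e^{-\beta x}\rceil$, so that $\|\eta\|_\theta<\infty$. The
expected number of initial $X$ particles at $n=\lceil wt\rceil$ at time $t$ is
at least
\[
\sum_{j\ge n}e^{\beta(j-n)}\P[Z(t)=j]
=e^{\lambda(\beta)t-\beta n}\,\mathbb Q[Z(t)\ge n],
\]
where under the tilted law $\mathbb Q$ the walk has drift
$\lambda'(\beta)\ge\lambda(\beta)/\beta>w$. This tends to infinity. As these
particles are independent, $\P[r_t\ge wt]\to1$. The remark is not used below.
\end{remark}

\subsection{Central limit theorem}
We first show that $\gamma_n:=(\Var A(0,n)/n)^{1/2}$ converges. For $j,n\ge1$,
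the variable $A(0,jn)$ differs from the sum of the $j$ i.i.d.\ variables
$A(in,(i+1)n)$, $0\le i<j$, by a sum of $j-1$ defects. Comparing standard
deviations and dividing by $\sqrt{jn}$, we get
\[
|\gamma_{jn}-\gamma_n|\le K\sqrt{j/n}.
\]
Repeated use of the case $j=2$ shows that $\gamma_{2^in}$ converges, as
$i\to\infty$, to a limit within $C/\sqrt n$ of $\gamma_n$. This limit does not
depend on $n$, because $|\gamma_{2^in}-\gamma_{2^i}|\le K\sqrt{n/2^i}$. Calling
it $\gamma$, we have
\begin{equation}\label{var}
\lim_{n\to\infty}n^{-1}\Var A(0,n)=\gamma^2<\infty .
\end{equation}

Extend $n\mapsto A(0,n)$ to $[0,\infty)$ by linear interpolation, and set
\[
W^\epsilon(t):=\epsilon^{1/2}\big(A(0,t/\epsilon)-\mu t/\epsilon\big).
\]
We claim that $W^\epsilon$ converges in law in $C[0,\infty)$ to a Brownian
motion with variance $\gamma^2$. By Corollary \ref{additive} and (\ref{mean}),
for integers $0\le m<n$,
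\begin{equation}\label{incr}
\big\|A(0,n)-A(0,m)-\mu(n-m)-\bar A(m,n)\big\|_4\le2K .
\end{equation}
Together with (\ref{four}), this gives
$\|A(0,n)-A(0,m)-\mu(n-m)\|_4\le C\sqrt{n-m}$. By linear interpolation the same
bound holds for real $0\le m<n$, with a larger $C$. Therefore
\begin{equation}\label{kolm}
W^\epsilon(0)=0,\qquad
\E\big[|W^\epsilon(t)-W^\epsilon(s)|^4\big]\le C|t-s|^2\quad(s,t\ge0).
\end{equation}
By Kolmogorov's criterion \cite[Theorem XIII.1.8]{ry}, a family of continuous
processes satisfying (\ref{kolm}) is tight in $C[0,\infty)$.

Let $W$ be a limit in law along a sequence $\epsilon\to0$. By (\ref{incr}) and
(\ref{kolm}), for $s<t$ the increment $W^\epsilon(t)-W^\epsilon(s)$ is within
$C\epsilon^{1/2}$, in $L^4$, of
\[
\epsilon^{1/2}\bar A\big(\lfloor s/\epsilon\rfloor,\lfloor t/\epsilon\rfloor\big).
\]
These variables are independent for disjoint intervals $(s,t)$. They are
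centered and bounded in $L^4$, and by (\ref{var}) their variances tend to
$\gamma^2(t-s)$. So $W$ has independent increments, and by uniform
integrability $W(t)-W(s)$ has mean $0$ and variance $\gamma^2(t-s)$. Thus $W(t)$
and $W(t)^2-\gamma^2t$ are continuous martingales starting from $0$. By L\'evy's
characterization \cite[Theorem IV.3.6]{ry}, such a process $W$ is a Brownian
motion with variance $\gamma^2$. The claim follows.

It remains to pass from hitting times to the front. Interpolate $n\mapsto T_n$
linearly as well, and let $\rho_t\in[r_t,r_t+1)$ be the point at which it takes
the value $t$. By (\ref{G}), $|A(0,\rho_t)-t|\le G$. Since $v\mu=1$, this gives
\[
\sup_{t\ge0}\big|B^\epsilon_t+vW^\epsilon(\epsilon\rho_{t/\epsilon})\big|
\le\epsilon^{1/2}(1+vG)\longrightarrow0\qquad\text{a.s.}
\]
By the law of large numbers, a.s.\ $\epsilon\rho_{t/\epsilon}\to vt$ uniformly
on compact sets. Because $(W^\epsilon)$ is tight in $C[0,\infty)$, it follows
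that $W^\epsilon(\epsilon\rho_{t/\epsilon})-W^\epsilon(vt)\to0$ uniformly on
compact sets, in probability. Hence $B^\epsilon$ converges in law to
$(-vW(vt))_{t\ge0}$, which is a Brownian motion with variance
\[
\sigma^2:=v^3\gamma^2 .
\]

\subsection{Non-degeneracy of the variance}
We show that one fast particle, born at any given site, lowers the expected
hitting time by a fixed amount. Choose an integer $k$ with $\mu k\ge3K+2$, and
let $p:=\P[\tau(0,k+M)\le1]>0$. For $1\le m\le n-k$, the upper bound in
(\ref{AA}) and then (\ref{tri}) give
\begin{align*}
A(0,n)&\le A(0,m+k+M)+A(m+k,n)\\
&\le A(0,m)+\tau(m,m+k+M)+A(m+k,n).
\end{align*}
In the last line, the middle term is a function of $\omega_m$ and the other two
are independent of $\omega_m$. So by (\ref{mean}),
\begin{align*}
\xi_m:=\E[\bar A(0,n)\,|\,\omega_m]
&\le\tau(m,m+k+M)+\mu_m+\mu_{n-m-k}-\mu_n\\
&\le\tau(m,m+k+M)-2 .
\end{align*}
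Thus $\P[\xi_m\le-1]\ge p$, and $\E[\xi_m^2]\ge p$. Now $\xi_m$ is the orthogonal
projection of $\bar A(0,n)$ onto the centered square integrable functions of
$\omega_m$, and these subspaces are mutually orthogonal. Bessel's inequality
gives
\[
\Var A(0,n)\ge\sum_{m=1}^{n-k}\E[\xi_m^2]\ge(n-k)p .
\]
Hence $\gamma^2\ge p$ and $\sigma^2>0$. Theorem \ref{main} is now reduced to
Proposition \ref{defect}.

\section{Fourth moment of the defect}\label{moments}

\begin{proof}[Proof of Proposition \ref{defect}]
For each $d\ge1$ there are $d$ pairs $z\le0<y$ with $y-z=d$. Bounding the
supremum by a sum and using translation invariance, we get
\[
\E[D_0^4]\le\sum_{d\ge1}d\;
\E\big[S(0,d)^4\,\mathbf 1\big(\tau(0,d)\le S(0,d)\big)\big].
\]
Distinguishing whether or not $S(0,d)\le d^{3/2}$, we see that
\[
S(0,d)^4\,\mathbf 1\big(\tau(0,d)\le S(0,d)\big)
\le d^6\,\mathbf 1\big(\tau(0,d)\le d^{3/2}\big)+d^{-21}S(0,d)^{18}.
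\]
Since $\lambda(\beta)\le2\beta^2$ for $0<\beta\le1$, the first bound in
(\ref{rw}) with $\beta=d^{-3/4}$ gives
$\P[\tau(0,d)\le d^{3/2}]\le a\,e^{2-d^{1/4}}$. By Minkowski's inequality and
Lemma \ref{steps}, $\E[S(0,d)^{18}]\le d^{18}\,\E[\nu_1^{18}]\le Cd^{18}$.
Therefore
\[
\E[D_0^4]\le C\sum_{d\ge1}\big(d^7e^{-d^{1/4}}+d^{-2}\big)<\infty.\qedhere
\]
\end{proof}

\end{document}
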